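\documentclass[amssymb,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}

\def\ket#1{| #1 \rangle}
\def\F{\mathbb{F}_2}
\def\eq#1{Eq.~\eqref{eq:#1}}

\begin{document}

\title{Fault-tolerant code conversion in the plane with an optimal number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Duclos-Cianci and Poulin obtained universal fault-tolerant gates at distance 3 by converting between the Steane and Reed-Muller codes, two gauges of one subsystem code. The known planar extensions to distance $d$ with local measurements need $\Theta(d^3)$ qubits for one logical qubit. We construct planar subsystem codes that need $\Theta(d^2)$ qubits and hold $\Theta(d)$ logical qubits. They meet both of Bravyi's bounds for planar subsystem codes, so they are optimal up to constant factors. One gauge has on-site Clifford gates. The other has transversal, individually addressable $T$ and controlled-$Z$ gates. A conversion takes $d$ rounds of measurements of weight at most three and tolerates $\Omega(d)$ faults. The result extends to every fixed level of the Clifford hierarchy, and for one logical qubit the Clifford gauge can be the triangular color code.
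\end{abstract}

\maketitle

A transversal gate acts separately on each qubit of a code block, so one fault damages only one of them. No error-detecting code has a universal set of such gates \cite{EK09}. Anderson, Duclos-Cianci and Poulin \cite{ADP14} got around this by moving the data between Steane's code, where Clifford gates are transversal, and the 15-qubit Reed-Muller code, where $T$ is. Following ideas of Refs.~\cite{PR13,B15}, they showed that the two codes are gauge fixings of one subsystem code. They did the same for the Reed-Muller codes that carry finer rotations. All of these codes have distance 3.

Later work asked what this conversion costs at distance $d$ when measurements must be local. Gauge color codes use $\Theta(d^3)$ qubits in three dimensions \cite{B15,B16,KB15}. In the plane, the doubled color codes of Bravyi and Cross \cite{BC15} encode one qubit in $2t^3+8t^2+6t-1$ qubits at distance $2t+1$. The constructions of Jones, Brooks and Harrington \cite{JBH16} and of Jochym-O'Connor and Bartlett \cite{JB16} are also cubic. As far as we know, this scaling has not been improved for planar subsystem codes. Yet the general bounds for such codes, $d^2=O(n)$ and $kd=O(n)$ \cite{BT09,B11}, leave room for $\Theta(d)$ logical qubits in $\Theta(d^2)$ physical ones. Planar schemes of a different kind, based on just-in-time decoding and non-Abelian codes, use $\Theta(d^2)$ qubits for each logical qubit \cite{Br20,Dav25}. Without locality, San-Jos\'e \cite{SJ26} and Lin, Wu and Cheng \cite{LWC26} recently found codes with a transversal $T$ gate and linear $k$ and $d$, but with dense checks.

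Here we close the gap to both bounds. Fix a level $\ell\geq3$ and let $R={\rm diag}(1,e^{2\pi i/2^\ell})$, so that $R=T$ for $\ell=3$. For infinitely many $N$, we construct a subsystem code on an $N\times(4N+1)$ grid, with at most four qubits per site. It has $n\leq10N^2$ qubits, $k=\Theta(N)$ logical qubits, distance at least $d=\Theta(N)$, and the following properties.
\begin{itemize}
\item[(i)] Each gauge generator has weight at most three and fits in a $2\times2$ square of sites.
\item[(ii)] In one gauge, the Hadamard gate $H$ and the phase gate $S$ on all $k$ logical qubits are realized by gates within single sites. The CNOT between two blocks is transversal.
\item[(iii)] In a second gauge, one layer of single-qubit powers of $R$ applies any chosen power of $R$ to each logical qubit, together with any set of controlled-$Z$ gates between neighbors in a $\sqrt k\times\sqrt k$ array of logical qubits.
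\item[(iv)] Converting between the gauges takes $d$ rounds of gauge measurements. A computation of any length succeeds if each cycle of gates and conversions suffers fewer than $d/14$ qubit or measurement faults.
\end{itemize}

The code joins two parts. The first is Bravyi's generalized Bacon-Shor code \cite{B11,Y19}, which serves as a memory. The second, which is new, is a planar network that imposes the checks of a dense code from Refs.~\cite{SJ26,LWC26} in area $O(N^2)$ while keeping the distance linear in $N$. The network borrows the idea of writing a linear circuit as local checks \cite{F01,BFHS15}, and the idea of hiding data from a bounded number of probes with fresh random bits \cite{ISW03}. Wire codes \cite{BW24} also make a code local, but their distance guarantee is divided by the check weight, which is too costly here. Applying them to the sparse codes just announced in Ref.~\cite{HZ26} might give another route to a gauge with a transversal $T$. That would not by itself supply a Clifford gauge, and we do not need sparse codes.

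We first fix notation and state what we take from earlier codes. We then build the planar code and list its properties, describe the gates of each gauge, and prove that the conversion is fault tolerant. We finish with a comparison to the bounds. Appendix A holds the remaining proofs, and Appendix B replaces the memory by a color code.

\medskip
\noindent{\em Codes---}
Vectors and matrices are binary unless stated otherwise, and $X(f)$ and $Z(f)$ are the Pauli operators with support $f$. A CSS subsystem code \cite{P05} is given by the subspaces $G_X,G_Z\subseteq\F^n$ spanned by the supports of its $X$- and $Z$-type gauge generators. We call the elements of $F=G_Z^\perp$ \emph{configurations}. The $X$ stabilizers correspond to $F\cap G_X$, and the $Z$ stabilizers to $G_Z\cap G_X^\perp$. A choice of logical basis is a linear map $\sigma$ from $F$ onto $\F^k$ with kernel $F\cap G_X$. We call $\sigma(f)$ the \emph{label} of $f$.

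The code space is a tensor product of a logical and a gauge factor. In the \emph{$Z$ gauge} all $Z$ generators equal $+1$, and the logical basis states are
\begin{equation}
\ket{\overline s}\propto\sum_{f\in F,\ \sigma(f)=s}\ket f .
\label{eq:basis}
\end{equation}
In the \emph{$X$ gauge} all $X$ generators equal $+1$. A stabilizer code is the case $G_X\subseteq F$.

Let $d_X$ be the least weight in $(F+G_X)\setminus G_X$, and $d_Z$ the least weight in $(F\cap G_X)^\perp\setminus G_Z$. The distance is the smaller of the two, and fixing a gauge cannot lower it. We use the cleaning lemma \cite{BT09,B11} in the following form, proved in Appendix A.

\emph{Cleaning criterion.} We have $d_Z\geq d$ if and only if, for every set $P$ of fewer than $d$ qubits, every label is carried by a configuration that vanishes on $P$.

Our input is a \emph{seed}: a classical code $C\subseteq\F^m$ and a $\kappa\times m$ matrix $\gamma$ with two properties. Write $\Lambda\subseteq\F^\kappa$ for the set of unit vectors $e_a$ and sums $e_a+e_{a+1}$, and $[u]$ for a bit $u$ read as the integer 0 or 1.
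\begin{itemize}
\item[(S1)] For every $u\in\F^\kappa$ and every set of fewer than $\delta$ positions, some $c\in C$ vanishes there and has $\gamma c=u$.
\item[(S2)] For every $\lambda\in\Lambda$ there is an integer vector $b^\lambda$ such that $\sum_jb^\lambda_jc_j\equiv[\lambda^T\gamma c]\pmod{2^\ell}$ for all $c\in C$.
\end{itemize}
The 15-qubit code of Ref.~\cite{ADP14} is a seed with $\ell=3$, $\kappa=1$, $\delta=3$ and all $b_j=-1$.

Large seeds come from the following known result. For each fixed $\ell\geq3$ there is an infinite family of $[[m,\kappa',\delta]]$ CSS stabilizer codes, with $\kappa'$ and $\delta$ linear in $m$, in which $R$ on any single logical qubit is realized exactly by a product of physical powers of $R$. That is, each bit of the label is congruent modulo $2^\ell$ to a fixed integer combination of the bits of the configuration. For $\ell=3$ this is Theorem 1.1 with Lemma 3.1 of Ref.~\cite{LWC26}, and for general $\ell$ it is Remark 6.8 of Ref.~\cite{SJ26}.

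Given such a code, set $\kappa=\lfloor\kappa'/2\rfloor$. Let $C$ consist of the configurations whose label bit $\kappa+a$ is the sum of label bits $a$ and $a+1$, for all $1\leq a<\kappa$. Let $\gamma$ read the first $\kappa$ label bits. The cleaning criterion gives (S1). Each $\lambda^T\gamma c$ is a label bit, which gives (S2). So there are seeds with $\kappa,\delta=\Omega(m)$.

\medskip
\noindent{\em The planar code---}
Given a seed, put
\begin{equation}
N=m^2,\qquad k=\kappa^2,\qquad d=\delta^2 .
\end{equation}

We begin with the \emph{network}. It is built from slices, each a vertical line of $N$ qubits with addresses $(i,j)$, where $1\leq i,j\leq m$. A slice is arranged either by rows, so that the $m$ qubits with the same $i$ form a block of consecutive sites, or by columns. Successive slices are linked by $Z$-type checks, and a \emph{solution} is an assignment of bits that satisfies every check. There are two kinds of link.

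An \emph{adding layer} for a vector $g\in\F^m$ puts $m$ control qubits beside each block of the new slice. They are joined by $ZZ$ checks between neighbors, so they carry a common free bit $r$. At position $j$ of the block, a check of weight at most three imposes ${\rm new}_j={\rm old}_j+g_jr$. Each block is thus shifted by $0$ or $g$, independently of the others. A control qubit takes the address of the qubit beside it.

A \emph{swap layer} copies each bit to the next slice with a $ZZ$ check, while exchanging the positions of some disjoint pairs of neighbors. By odd-even transposition sorting \cite{Knuth}, $N$ swap layers turn the row arrangement into the column arrangement.

For a subspace $V\subseteq\F^m$, a \emph{pass} consists of one adding layer for each vector in a basis of $V$. A \emph{$V$-stage} consists of $\delta$ passes, so it has at most $\delta m\leq N$ layers. The network grows from a single slice, the \emph{hub}, which is arranged by rows and whose bits form an $m\times m$ matrix $x$. With $K=\ker\gamma$, two arms leave the hub:
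\begin{align}
&x\xrightarrow{\ C\text{, rows}\ }0,\label{eq:arm1}\\
&x\xrightarrow{\ K\text{, rows}\ }y\xrightarrow{\ \text{swaps}\ }y\xrightarrow{\ C\text{, columns}\ }0.\label{eq:arm2}
\end{align}
Arrows marked $C$ or $K$ are stages, and the final zeros are imposed by single-qubit $Z$ checks.

The repeated passes provide the protection. Any set of fewer than $\delta$ qubits misses a whole pass, and within that pass a block can move by any vector of $V$ unobserved. Working on rows and columns keeps the area small. A stage for a good code of length $N$ would need $\Theta(N^2)$ layers, whereas blocks of length $\sqrt N$ need only $N$.

We now turn to the \emph{memory}, which is taken from Refs.~\cite{B11,Y19}. Read $x$ also as a vector of length $N$, and let $\Gamma=\gamma\otimes\gamma$, so that $\Gamma x$ is the $\kappa\times\kappa$ matrix $\gamma x\gamma^T$. By (S1), $\Gamma$ has rank $k$. Let $A=\Gamma^T\Gamma$. Each cell $(p,q)$ of an $N\times N$ array holds qubits $h_{pq}$ and $v_{pq}$, which are one and the same qubit when $A_{pq}=1$. The gauge generators are
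\begin{equation}
\begin{array}{lll}
Z_{h_{pq}}Z_{h_{p,q+1}},& X_{v_{pq}}X_{v_{p+1,q}},&\\[2pt]
Z_{v_{pq}},& X_{h_{pq}}&\text{ if }A_{pq}=0 .
\end{array}
\end{equation}
The configurations of the memory are the vectors $\rho(x)$, for $x\in\F^N$, that equal $x_p$ on every $h_{pq}$ and zero elsewhere. Since $A$ is symmetric, the reflection $\tau:h_{pq}\leftrightarrow v_{qp}$ is well defined, and it exchanges the $X$ and $Z$ generators. So the vectors orthogonal to all $X$ generators are the $\tau\rho(z)$, and
\begin{equation}
\rho(x)\cdot\tau\rho(z)=x^TAz=(\Gamma x)\cdot(\Gamma z).
\label{eq:pairing}
\end{equation}
Hence $\rho(x)$ lies in the span of the $X$ generators exactly when $\Gamma x=0$, and we take $\Gamma x$ as its label. For $\Gamma x=s$, the logical Pauli operators are $\overline X(s)=X(\rho(x))$ and $\overline Z(s)=Z(\tau\rho(x))$. For $s=0$ these are the stabilizers.

The \emph{planar code} has as $Z$ generators those of the memory, the checks of the network, and a $ZZ$ check between hub qubit $p$ and $h_{p1}$ for each $p$. Its $X$ generators are those of the memory and a single-qubit $X$ on every network qubit. Its configurations are therefore the pairs formed by a solution with hub $x$ and the vector $\rho(x)$.

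To lay it out, place both arms on the same sites to the left of the hub. Place the memory to the right, folded along its diagonal so that cells $(p,q)$ and $(q,p)$ share a site. The grid is $N\times(4N+1)$ with at most four qubits per site, and property (i) holds. The hub, the two arms and the memory have at most $N$, $2N^2$, $5N^2$ and $2N^2$ qubits, so $n\leq10N^2$. The following Facts are proved in Appendix A.
\begin{enumerate}
\item In every solution, the rows of $x$ and the columns of $x\gamma^T$ belong to $C$.
\item For every set $P$ of fewer than $d$ network qubits and every $\kappa\times\kappa$ matrix $s$, some solution vanishes on $P$ and has $\gamma x\gamma^T=s$.
\item The planar code has $k$ logical qubits, with label $s=\gamma x\gamma^T$. Any encoded state of the memory, with the network in $\ket{+\cdots+}$, is an encoded state of the planar code with the same logical content.
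\item The planar code has distance at least $d$.
\end{enumerate}

\medskip
\noindent{\em Transversal gates---}
In the $X$ gauge the network is in the product state $\ket{+\cdots+}$. By Fact 3, it is enough to act on the memory. A unitary that preserves the memory's stabilizer group, and transforms its logical Pauli operators as a gate $V$ does, acts as $V$ times a unitary on the gauge factor. The CNOT between two memories is transversal, as for any CSS code. For $H$ and $S$ we use the fold, in the manner of Refs.~\cite{M16,BB24}.

Applying $H$ to every memory qubit and then the permutation $\tau$ exchanges $X(\rho(x))$ with $Z(\tau\rho(x))$. This is the logical $H^{\otimes k}$.

Next, let $U$ apply a controlled-$Z$ to each pair of qubits exchanged by $\tau$, and $S$ to each fixed qubit. Then $U\ket f=i^{Q(f)}\ket f$, where $Q(f)$ is the size of the overlap of $f$ and $\tau f$. We have
\begin{equation}
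Q(f+f')\equiv Q(f)+Q(f')+2f\cdot\tau f'\pmod 4,
\end{equation}
and so $UX(f)U^\dagger=i^{Q(f)}X(f)Z(\tau f)$. By \eq{pairing}, the function $Q(\rho(x))-|\Gamma x|$ is additive in $x$ modulo 4. It therefore equals $2u\cdot x$ for some $u\in\F^N$. After multiplying $U$ by $Z_{h_{p1}}$ for each $p$ with $u_p=1$, we get
\begin{equation}
X(\rho(x))\mapsto i^{|\Gamma x|}X(\rho(x))Z(\tau\rho(x)),
\end{equation}
with all $Z$ operators fixed. This preserves the stabilizer group and acts as the logical $S^{\otimes k}$. Qubits exchanged by $\tau$ share a site, so property (ii) holds.

Now consider the $Z$ gauge. For $\mu,\lambda\in\Lambda$, apply $R$ to the power $b^\mu_ib^\lambda_j$ to hub qubit $(i,j)$. By Fact 1 we may use (S2) first on each row of $x$, and then on the vector $x\gamma^T\lambda\in C$. Modulo $2^\ell$,
\begin{equation}
\sum_{i,j}b^\mu_ib^\lambda_jx_{ij}\equiv\sum_ib^\mu_i\big[(x\gamma^T\lambda)_i\big]\equiv[\mu^Ts\lambda].
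\end{equation}
The phase is the same for every term of \eq{basis}, so this layer applies $R$ to the logical parity $\mu^Ts\lambda$. The available parities include every entry of $s$ and the sum of any two neighboring entries. For bits $u$ and $u'$ we have $[u]+[u']-[u+u']=2[u][u']$. So we also obtain a controlled-$R^2$ between neighbors, and a power of it is the controlled-$Z$. Any product of these layers is again a single layer, which proves (iii).

These gates are universal within one block. If $S_a$ is the phase gate on logical qubit $a$, then $S_aH^{\otimes k}S_aH^{\otimes k}S_a$ is a Hadamard on that qubit alone, up to a phase. The same sequence works for any subset of qubits. A layer of a nearest-neighbor Clifford$+T$ circuit on the logical array therefore takes a constant number of conversions.

\medskip
\noindent{\em Conversion---}
A \emph{fault} is an arbitrary error on the qubits of one gate, an arbitrary error on one qubit between measurement rounds, or a wrong measurement outcome. By linearity it suffices to treat Pauli errors, because the decoder below depends only on the measurement record.

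To enter the $Z$ gauge, we measure all $Z$ generators for $d$ rounds and decode the whole record, as is standard for noisy syndromes \cite{DKLP02}. Let $B$ be the matrix whose rows are these generators, so that $\ker B=F$. An encoded state in any gauge is a superposition of states $X(g)\ket{\overline\psi}$, where $g\in G_X$ and $\ket{\overline\psi}$ is its logical state in the $Z$ gauge. We follow one such term.

Let $\epsilon_t$ be the $X$ error that arrives just before round $t$, with the input error included in $\epsilon_1$. Let $\phi_t$ mark the wrong outcomes of round $t$. That round returns
\begin{equation}
B(g+\epsilon_1+\dots+\epsilon_t)+\phi_t .
\end{equation}
The decoder finds $g'\in G_X$ and vectors $\epsilon'_t,\phi'_t$ that reproduce the record with the least cost $\sum_t(|\epsilon'_t|+|\phi'_t|)$. It then applies $X(g'+\sum_t\epsilon'_t)$.

Suppose the input error has $X$ and $Z$ parts of weights $a_X$ and $a_Z$, that $w$ faults occur, and that $2(a_X+w)<d$. We claim that \emph{the output is $\ket{\overline\psi}$ up to an $X$ error of weight at most $2w$ and a $Z$ error of weight at most $a_Z+w$}.

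The bound on $Z$ errors holds because they commute with the measurements. For the $X$ errors, note that the true history and the decoder's history each cost at most $a_X+w$. So there is a round $t$ with $\phi_t=\phi'_t=0$. Let $\eta=\sum_{t'\leq t}(\epsilon_{t'}+\epsilon'_{t'})$. Comparing the two histories in round $t$ gives $g+g'+\eta\in F$, so $\eta\in F+G_X$. Since $|\eta|<d$, Fact 4 gives $\eta\in G_X$. Hence $g+g'+\eta\in F\cap G_X$ is a stabilizer.

The remaining error is the sum of the true and the decoded errors after round $t$. The true ones cost at most $w$. The decoder's history up to round $t$, followed by the true history after it, also reproduces the record. By minimality, the decoded errors after round $t$ cost at most $w$ as well. This proves the claim. The conversion to the $X$ gauge, and its proof, are the same with $X$ and $Z$ exchanged.

A \emph{cycle} starts in the $X$ gauge and has four steps: at most one of the gates in (ii), conversion to the $Z$ gauge, a layer from (iii), and conversion back. Let these steps suffer $w_0,\dots,w_3$ faults in a given block, with sum at most $w<d/14$. Assume that every block enters with $X$ and $Z$ errors of weight at most $2w$ each.

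After the Clifford gate, both weights are at most $4w+2w_0$, so the claim applies to the first conversion. It leaves an $X$ error $X(\epsilon)$ with $|\epsilon|\leq2w_1$. The diagonal layer turns $X(\epsilon)$ into a combination of operators $X(\epsilon)Z(z)$, with $z$ inside the support of $\epsilon$. The second conversion thus starts with a $Z$ error of weight at most $4w+2w_0+3w_1+w_2$. The claim applies again, because
\begin{equation}
2(4w+2w_0+3w_1+w_2+w_3)\leq14w<d .
\end{equation}
The cycle ends with a $Z$ error of weight at most $2w_3$ and an $X$ error of weight at most $2w_1+w_2+w_3$. Both are at most $2w$, so the assumption holds for the next cycle. This proves (iv).

To start a computation, reset all qubits to $\ket0$ and convert to the $X$ gauge, letting $g$ and $g'$ range over all of $\F^n$. The same proof applies, since $Z(z)$ acts trivially on the logical zero state of that gauge for all $z\in G_X^\perp$. To end it, measure all qubits in the $Z$ basis and decode. The outcome lies within distance $3w<d/2$ of $F+G_X$, so its label is recovered.

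Only the constant changes under circuit noise. A round measures commuting operators of weight at most three, and each qubit is in a bounded number of them. With one ancilla per generator, it is a local circuit of constant depth, in which one fault amounts to a bounded number of the faults considered above.

\medskip
\noindent{\em Optimality---}
Every subsystem code with local gauge generators on a two-dimensional lattice obeys $d^2=O(n)$ and $kd=O(n)$, whatever gates it has \cite{BT09,B11}. Our codes satisfy
\begin{equation}
n\leq10\Big(\frac m\delta\Big)^4d^2,\qquad n\leq10\Big(\frac{m^2}{\kappa\delta}\Big)^2kd ,
\end{equation}
and both prefactors are bounded for the seeds above. So among planar subsystem codes, universal gates by conversion cost only a constant factor more qubits than storage.

Each logical qubit occupies $\Theta(d)$ physical qubits. The figure is $\Theta(d^3)$ in Refs.~\cite{BC15,JBH16,JB16} and $\Theta(d^2)$ in Refs.~\cite{Br20,Dav25}. The level $\ell$ affects only the constants, whereas color codes need $\ell$ dimensions and $\Theta(d^\ell)$ qubits for the same rotation \cite{B15,KB15}.

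\medskip
\noindent{\em Conclusion \& Outlook---}
We have extended the conversion of Ref.~\cite{ADP14} to unbounded distance, with measurements of weight three in the plane and with the largest distance and number of logical qubits that this geometry allows.

The result is asymptotic and concerns worst-case faults. The known seeds have small relative distance, so our constants are very large, and the doubled color codes remain smaller at practical distances. We prove no threshold against random noise, unlike Ref.~\cite{Dav25}, and we give no efficient algorithm for the minimum-cost decoder. Any improvement of the seeds carries over directly. It is also open whether the $d$ rounds of a conversion can be reduced to a constant without increasing the area.

\begin{thebibliography}{99}
\bibitem{EK09} B. Eastin and E. Knill, Phys. Rev. Lett. {\bf 102}, 110502 (2009).
\bibitem{ADP14} J. T. Anderson, G. Duclos-Cianci, and D. Poulin, Phys. Rev. Lett. {\bf 113}, 080501 (2014).
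\bibitem{PR13} A. Paetznick and B. W. Reichardt, Phys. Rev. Lett. {\bf 111}, 090505 (2013).
\bibitem{B15} H. Bomb\'in, New J. Phys. {\bf 17}, 083002 (2015).
\bibitem{B16} H. Bomb\'in, \emph{Dimensional jump in quantum error correction}, arXiv:1412.5079.
\bibitem{KB15} A. Kubica and M. E. Beverland, Phys. Rev. A {\bf 91}, 032330 (2015).
\bibitem{BC15} S. Bravyi and A. Cross, \emph{Doubled color codes}, arXiv:1509.03239.
\bibitem{JBH16} C. Jones, P. Brooks, and J. Harrington, \emph{Gauge color codes in two dimensions}, arXiv:1512.04193.
\bibitem{JB16} T. Jochym-O'Connor and S. D. Bartlett, \emph{Stacked codes}, arXiv:1509.04255.
\bibitem{BT09} S. Bravyi and B. Terhal, New J. Phys. {\bf 11}, 043029 (2009).
\bibitem{B11} S. Bravyi, Phys. Rev. A {\bf 83}, 012320 (2011).
\bibitem{Br20} B. J. Brown, Sci. Adv. {\bf 6}, eaay4929 (2020).
\bibitem{Dav25} M. Davydova \emph{et al.}, \emph{Universal fault tolerant quantum computation in 2D without getting tied in knots}, arXiv:2503.15751.
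\bibitem{SJ26} R. San-Jos\'e, \emph{Asymptotically good binary triorthogonal codes and higher-level transversal gates}, arXiv:2609.08203.
\bibitem{LWC26} T. Lin, B. Wu, and B. Cheng, \emph{Asymptotically good quantum codes with addressable transversal T gates}, arXiv:2609.35129.
\bibitem{Y19} T. J. Yoder, \emph{Optimal quantum subsystem codes in 2-dimensions}, arXiv:1901.06319.
\bibitem{F01} G. D. Forney, IEEE Trans. Inf. Theory {\bf 47}, 520 (2001).
\bibitem{BFHS15} D. Bacon, S. T. Flammia, A. W. Harrow, and J. Shi, \emph{Sparse quantum codes from quantum circuits}, arXiv:1411.3334.
\bibitem{ISW03} Y. Ishai, A. Sahai, and D. Wagner, \emph{Private circuits: securing hardware against probing attacks}, CRYPTO 2003.
\bibitem{BW24} N. Baspin and D. Williamson, \emph{Wire codes}, arXiv:2410.10194.
\bibitem{HZ26} P.-S. Hsin and G. Zhu, arXiv:2612.44030.
\bibitem{P05} D. Poulin, Phys. Rev. Lett. {\bf 95}, 230504 (2005).
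\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol.~3, Sec.~5.3.4.
\bibitem{M16} J. E. Moussa, Phys. Rev. A {\bf 94}, 042316 (2016).
\bibitem{BB24} N. P. Breuckmann and S. Burton, Quantum {\bf 8}, 1372 (2024).
\bibitem{DKLP02} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. {\bf 43}, 4452 (2002).
\bibitem{BMD06} H. Bomb\'in and M. A. Martin-Delgado, Phys. Rev. Lett. {\bf 97}, 180501 (2006).
\end{thebibliography}

\bigskip
\noindent{\bf Appendix A---}
We prove the cleaning criterion and then the four Facts.

Cleaning criterion. Suppose that every label is carried by a configuration vanishing on $P$. Let $z$ be supported on $P$ and orthogonal to $F\cap G_X$. Then $z\cdot f$ depends only on $\sigma(f)$, and it is zero for some $f$ of each label. So $z\in F^\perp=G_Z$.

Conversely, suppose the labels of the configurations that vanish on $P$ form a proper subspace. Choose $\lambda\neq0$ orthogonal to it. The nonzero functional $\lambda\cdot\sigma(f)$ depends only on the restriction of $f$ to $P$. It therefore equals $z\cdot f$ for some $z$ supported on $P$. This $z$ is orthogonal to $F\cap G_X$ but not to $F$, so $d_Z\leq|P|$.

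Fact 1. By \eq{arm1}, each row of $x$ is a sum of vectors of $C$. By \eq{arm2}, each row of $x+y$ is in $\ker\gamma$ and each column of $y$ is in $C$. So $x\gamma^T=y\gamma^T$, and the columns of this matrix are sums of columns of $y$.

Fact 2. Call the qubits of $P$ \emph{marked}. We start with an observation about one block of a $V$-stage. To each pass assign the control qubits and the new slice qubits of its layers in that block. These $\delta$ sets are disjoint. If the block has fewer than $\delta$ marked qubits, one pass has none. Given any input and output that differ by a vector of $V$, we can make the whole change within that pass and set the control bits of all other passes to zero. Every marked qubit of the block then holds zero, or the input or output bit at its own address.

Now we choose $y$ and $x$. Let $P_1$ be the set of marked qubits outside the column stage. Call row $i$ \emph{bad} if at least $\delta$ qubits of $P_1$ have first index $i$, and let $\beta$ be the number of bad rows. Then $\beta<\delta$. Let $P'$ be $P$ with the qubits of $P_1$ in bad rows removed, so that
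\begin{equation}
|P'|\leq|P|-\beta\delta<\delta(\delta-\beta).
\end{equation}
Call column $j$ \emph{bad} if at least $\delta-\beta$ qubits of $P'$ have second index $j$. There are fewer than $\delta$ bad columns.

Applying (S1) to each row of $s$ gives a $\kappa\times m$ matrix $u$ that vanishes on the bad columns and has $u\gamma^T=s$. Set the bad columns of $y$ to zero. In a good column $j$, consider the positions that lie in a bad row or are the address of a qubit of $P'$. There are fewer than $\beta+(\delta-\beta)=\delta$ of them. By (S1), we can take column $j$ of $y$ to be a word of $C$ that vanishes on them and is mapped by $\gamma$ to column $j$ of $u$. Then $\gamma y=u$, so $\gamma y\gamma^T=s$. Moreover, $y$ vanishes on the bad rows and at the address of every marked qubit.

Set the bad rows of $x$ to zero. A good row contains fewer than $\delta$ addresses of qubits of $P_1$. By (S1), we can take that row of $x$ to be a word of $C$ that vanishes at those addresses and has the same image under $\gamma$ as the corresponding row of $y$. Then $x\gamma^T=y\gamma^T$, so $\gamma x\gamma^T=s$. Moreover, $x$ vanishes at the address of every qubit of $P_1$.

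It remains to fill in the layers. The swap layers carry $y$. The blocks of bad rows in the two row stages, and of bad columns in the column stage, have zero input and output, and we set them entirely to zero. Every other block has fewer than $\delta$ marked qubits, and its input and output differ by a vector of the required space, $C$ or $K$. We fill it in using the observation above.

A qubit of $P_1$ with address $(i,j)$ now holds $0$, $x_{ij}$ or $y_{ij}$. A marked qubit of the column stage holds $0$ or $y_{ij}$. All of these values are zero.

Fact 3. Since $G_X$ contains every vector supported on the network, a configuration lies in $G_X$ exactly when its memory part $\rho(x)$ does, that is, when $\Gamma x=0$. By Fact 2, $\Gamma x$ takes every value on $F$. So $\sigma=\Gamma x$ is a label map and there are $k$ logical qubits.

The space $G_X^\perp$ consists of the vectors $\tau\rho(z)$. By \eq{pairing} and the surjectivity of $\sigma$, such a vector lies in $G_Z=F^\perp$ exactly when $\Gamma z=0$. So the $Z$ stabilizers and logical $Z$ operators are those of the memory. When the network is in $\ket{+\cdots+}$, the operator $X(f)$ of a configuration acts as $X(\rho(x))$. So the $X$ stabilizers and logical $X$ operators agree as well.

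Fact 4. Let $P$ be any set of fewer than $d$ qubits. Replace each qubit $h_{pq}$ in $P$ by hub qubit $p$, which holds the same bit in every configuration. Discard the other memory qubits, which always hold zero. Fact 2 then gives, for each label, a configuration that vanishes on $P$. By the cleaning criterion, $d_Z\geq d$.

Restricting these configurations to the memory shows that the memory alone also has $Z$ distance at least $d$. By the symmetry $\tau$, its $X$ distance is the same. Finally, take any vector in $(F+G_X)\setminus G_X$. Its restriction to the memory lies in the corresponding set for the memory, because $G_X$ contains all vectors supported on the network. So $d_X\geq d$.

\medskip
\noindent{\bf Appendix B---}
For one logical qubit, the memory can be the triangular color code, the usual extension of Steane's code. Its $H$, $S$ and CNOT gates are strictly transversal \cite{BMD06,KB15}, so no fold is needed. This is the setting of Ref.~\cite{BC15}, and we obtain $O(d^2)$ qubits in place of $\Theta(d^3)$.

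Keep only the first row of $\gamma$. This gives a seed with $\kappa=1$, and $\Gamma$ becomes a row vector. Build the network as before. Take a triangular color code on the hexagonal lattice with odd distance $N'\in\{N,N+1\}$. It has $O(N^2)$ qubits and checks of weight at most six. One side of the triangle has $N'$ qubits, and their parity is the label of a configuration.

Join the hub to that side by a \emph{ladder} whose slices have $N'$ qubits. Checks of weight at most two set bit $p$ of the first slice to $\Gamma_px_p$, or to zero if $p>N$. Then come $d$ passes. Each adds an independent free bit to positions $p$ and $p+1$, for every $p<N'$, using two adding layers with blocks of length two. A pass can add exactly the vectors of even weight. The last slice is tied to the side of the triangle by $ZZ$ checks. The ladder has $O(Nd)$ qubits, and all checks have bounded range.

The $Z$ generators are the $Z$ faces of the color code and all of these checks. The $X$ generators are the $X$ faces and a single-qubit $X$ on every other qubit. The ladder preserves parity, so in every configuration the label of the color code equals $\Gamma x$.

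Let $P$ be a set of fewer than $d$ marked qubits, and let $s$ be a label. For each marked ladder qubit at position $p$, also mark side qubit $p$ and, if $p\leq N$, hub qubit $p$. The network and the color code then each have fewer than $d$ marked qubits. Fact 2 gives a solution with label $s$ that vanishes on those of the network. Since $d\leq N'$, the cleaning criterion gives a configuration of the color code with label $s$ that vanishes on those of the color code.

The two ends of the ladder now differ by a vector of even weight. We add it in a pass that has no marked qubit, and set the other control bits to zero. Each marked ladder qubit holds zero or the bit at one end of its own position, which is also zero. Hence $d_Z\geq d$, and both labels occur.

The arguments for Facts 3 and 4 now apply with the color code as the memory. They show that there is one logical qubit, that $d_X\geq N'\geq d$, and that the $X$ gauge is exactly the color code with all other qubits in $\ket+$. The transversal $R$ gate of the $Z$ gauge depends only on Fact 1 and (S2). The analysis of the conversion uses only the distance and the way the gates spread errors. Both therefore carry over unchanged.

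\end{document}
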